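\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\Tp}{T_{\rm poly}}
\newcommand{\Dp}{D_{\rm poly}}
\DeclareMathOperator{\ad}{ad}

\title{A Short Proof of the Deformation Quantization\\ of Pseudo Symplectic (Poisson) Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tang proved that the convolution algebra of a proper pseudo Poisson groupoid, or of a pseudo symplectic groupoid with an invariant connection, has a formal deformation quantization. We derive both cases directly from Kontsevich's theorem on $\R^n$. A single induction, based on the Poincar\'e lemma, removes the dependence of Kontsevich's formula on the chart. The resulting product is then integrated along the fibers of the groupoid multiplication. No Fedosov connection is constructed.
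\end{abstract}

\section{Introduction}

Block and Getzler \cite{BG} and Xu \cite{Xu} defined a Poisson structure on an associative algebra $A$ to be the class of a Hochschild $2$-cocycle $\Pi$ whose Gerstenhaber square $[\Pi,\Pi]$ is a coboundary. Such a cocycle is a candidate for the first term of a deformation.

\begin{dfn}
A {\bf formal deformation quantization} of $(A,\Pi)$ is an associative $\C[[\hbar]]$-bilinear product $\star$ on $A[[\hbar]]$ with $f\star g=fg+i\hbar\,\Pi(f,g)+O(\hbar^2)$ for $f,g\in A$.
\end{dfn}

In \cite{Ta}, Tang attached a cocycle $\Pi$ to every pseudo Poisson groupoid with a transversal Haar system. The existence of such a Haar system is a standing assumption there. The following statement contains both quantization theorems of \cite[\S3.1]{Ta}.

\begin{thm}\label{main}
Let $\G\rightrightarrows M$ be a pseudo symplectic or pseudo Poisson groupoid with a transversal Haar system. Suppose that $\G$ is proper, or that $M$ has an invariant linear connection. Then $(C_c^\infty(\G),\Pi)$ has a formal deformation quantization.
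\end{thm}

The connection need not preserve the Poisson structure, and in the second case $\G$ need not be Hausdorff. The theorem includes the quantization of every Poisson structure on $\R^n$. As in \cite{Ta}, we therefore take Kontsevich's local theorem \cite{Ko} as given. We use no global or equivariant quantization theorem, and no lemma of \cite{Ta}.

Tang's proof carries out the constructions of Fedosov \cite{Fe} and of Cattaneo, Felder and Tomassini \cite{CFT} over $\G$, and checks that they respect convolution. The shortest other route known to us forms the crossed product of an invariant star product on $M$; it is described for \'etale groupoids in \cite{NPPT}. The work then lies in the invariant star product, which is supplied by \cite{CFT} or by Dolgushev \cite{Do}; see \cite{ACG}. Both constructions first realize functions as the flat sections of a bundle of formal power series. The first goes on to quantize the connection, remove its curvature, and identify the new flat sections with functions. The second resolves two differential graded Lie algebras, and twists and contracts an $L_\infty$-morphism between the resolutions.

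We also pass through an invariant star product, and our main simplification is in its construction. We apply Kontsevich's formula to ordinary functions on $M$ and differentiate it only with respect to the chart, never with respect to a base point. This differential is $C^\infty(M)$-linear, and over each point of $M$ it is the exterior derivative of an affine space. So there are no formal fiber variables, no flat connection to find, and no quantization map. For the groupoid part, we put the star product on the manifolds of composable arrows, where associativity follows from Fubini's theorem.

Several ingredients have earlier sources. Jets of charts modulo affine maps are used for globalization in \cite[\S7]{Ko}, following Gelfand and Kazhdan. Keeping differential forms on that space, instead of pulling them back by a section, is Van den Bergh's idea \cite{VdB}. His argument, which retains formal variables and the full de Rham complex, is the closest to ours. Purely vertical forms and their total derivatives are familiar from the variational bicomplex. The Maurer--Cartan element of Step 1 below is a form of the one in \cite[\S3]{CFT}, and the induction of Step 3 is a special case of the argument of Goldman and Millson \cite{GM}.

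In Section 2, we recall the noncommutative Poisson algebra and prove three elementary lemmas. In Section 3, we quantize it. The extensions to traces and to strict quantization in \cite{Ta} are not considered here.

\section{Noncommutative Poisson algebra}

Let $\G\rightrightarrows M$ be a Lie groupoid with source $s$, target $t$ and multiplication $m$. The product $\beta\gamma$ is defined when $s(\beta)=t(\gamma)$. The unit space $M$ is Hausdorff of dimension $n$. As in \cite{Ta}, proper groupoids are Hausdorff. Functions and operators are complex valued.

\subsection{Pseudo Poisson groupoid}

\begin{dfn}[\cite{Ta}]
The groupoid $\G$ is {\bf pseudo \'etale} if it is given an integrable subbundle $\F\subset T\G$ such that
\begin{enumerate}
\item $ds$ and $dt$ map each fiber of $\F$ isomorphically onto a tangent space of $M$, and $\F|_M=TM$;
\item every vector in $\F_{\beta\gamma}$ has the form $dm(X,Y)$ with $X\in\F_\beta$ and $Y\in\F_\gamma$.
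\end{enumerate}
\end{dfn}

Let $\G^{(k)}$ be the manifold of composable strings $(\gamma_1,\dots,\gamma_k)$. It has $k+1$ {\em vertex maps} to $M$, given by the endpoints of the arrows. A {\em structure map} is a composite of maps that multiply two adjacent arrows or delete the first or last arrow.

\begin{lem}\label{fol}
Each $\G^{(k)}$ has an $n$-dimensional foliation, equal to $\F$ for $k=1$, such that all vertex maps and structure maps restrict to local diffeomorphisms between leaves. (We regard $M$ as a single leaf.)
\end{lem}

\begin{proof}
Consider the vectors $(X_1,\dots,X_k)$ with $X_j\in\F$ and $ds(X_j)=dt(X_{j+1})$. By condition 1, each vertex map sends this distribution isomorphically onto $TM$. The composable strings taken from $k$ small pieces of leaves of $\F$ form integral manifolds. By condition 2 and equality of ranks, $dm$ maps the distribution on $\G^{(2)}$ isomorphically onto $\F$. Hence every structure map preserves the distributions. It is an isomorphism on them because its composite with a vertex map is a vertex map.
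\end{proof}

A bivector field, linear connection or bidifferential operator $B$ on $M$ is {\bf invariant} if $s^*B=t^*B$ on the leaves of $\F$. Consecutive vertices of a string are the two ends of one arrow. So all vertex maps pull an invariant $B$ back to the same leafwise object on $\G^{(k)}$, which we again call $B$, and {\em all structure maps preserve $B$}.

A {\bf pseudo Poisson groupoid} is a pseudo \'etale groupoid with an invariant Poisson bivector $\pi$. (In \cite{Ta}, $\pi$ is given on $\G$, but only its invariant leafwise part is used.) A pseudo symplectic groupoid gives the special case where $\pi$ is nondegenerate.

\begin{lem}\label{conn}
If $\G$ is proper and pseudo \'etale, then $M$ has an invariant linear connection.
\end{lem}

\begin{proof}
The leaf through $\gamma$ defines a germ of a diffeomorphism $\varphi_\gamma=t\circ(s|_{\rm leaf})^{-1}$ from $s(\gamma)$ to $t(\gamma)$. Lemma \ref{fol} for $k=2$ gives $\varphi_{\beta\gamma}=\varphi_\beta\varphi_\gamma$. Take a smooth left Haar system $\lambda$ and a cut-off function, that is, a smooth $c\ge0$ on $M$ such that $t$ is proper on the support of $c\circ s$ and $\int c(s(\gamma))\,d\lambda^x(\gamma)=1$ for all $x$. These exist on every proper Lie groupoid \cite[Appendix]{dHF}. Starting from any connection $\nabla'$, put
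\[
\nabla_x=\int_{t^{-1}(x)}c(s(\gamma))\,(\varphi_{\gamma*}\nabla')_x\,d\lambda^x(\gamma).
\]
This is an average of Christoffel symbols with total weight one, so it is a smooth connection. Left invariance of $\lambda$ gives $(\varphi_{\beta*}\nabla)_{t(\beta)}=\nabla_{t(\beta)}$ for every $\beta$, which says that $s^*\nabla=t^*\nabla$.
\end{proof}

\subsection{Groupoid algebra}

We can cover $\G$ by charts $V\times W$ in which $t$ is the projection to $V\subset M$ and the sets $V\times\{w\}$ lie in leaves. A smooth left Haar system $\lambda$ is {\bf transversal} if in such charts $\lambda^x=\rho(w)\,dw$, with $\rho$ independent of $x$. We fix such a system and define
\[
m_!:C_c^\infty(\G^{(2)})\to C_c^\infty(\G),\qquad
(m_!a)(\gamma)=\int a(\beta,\beta^{-1}\gamma)\,d\lambda^{t(\gamma)}(\beta).
\]
The same integral over the first two or the last two arrows defines maps $m'_!$ and $m''_!$ from $C_c^\infty(\G^{(3)})$ to $C_c^\infty(\G^{(2)})$, where $m'=m\times{\rm id}$ and $m''={\rm id}\times m$.

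Let $B$ be an invariant bidifferential operator, $f\in C_c^\infty(\G^{(k)})$ and $g\in C_c^\infty(\G^{(l)})$. We write
\[
B\langle f,g\rangle=B({\rm pr}_1^*f,{\rm pr}_2^*g)\in C_c^\infty(\G^{(k+l)}),
\]
where ${\rm pr}_1$ keeps the first $k$ arrows and ${\rm pr}_2$ the last $l$. The convolution product and Tang's cochain on $C_c^\infty(\G)$ are
\begin{equation}\label{Pi}
f\diamond g=m_!({\rm pr}_1^*f\cdot{\rm pr}_2^*g),\qquad \Pi(f,g)=m_!\,\pi\langle f,g\rangle ,
\end{equation}
where $\pi$ also denotes the Poisson bracket.

\begin{rmk}
For a non-Hausdorff manifold we use, as in \cite{Ta}, the definition of $C_c^\infty$ from \cite{CM}. It is the direct sum of the spaces $C_c^\infty(O)$ over Hausdorff open sets $O$, modulo extension by zero. The operations above are defined on functions supported in small Hausdorff charts. By partitions of unity they extend uniquely to $C_c^\infty$, and identities between them can be checked on such functions.
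\end{rmk}

\begin{lem}\label{int}
For $a\in C_c^\infty(\G^{(2)})$, $f\in C_c^\infty(\G)$ and $B$ invariant,
\[
B\langle m_!a,f\rangle=m'_!B\langle a,f\rangle,\qquad
B\langle f,m_!a\rangle=m''_!B\langle f,a\rangle,\qquad
m_!m'_!=m_!m''_! .
\]
\end{lem}

\begin{proof}
Let $\mu$ be $m'$ or $m''$. Recording $\mu$ and the first of the two multiplied arrows identifies $\G^{(3)}$ with a fiber product $\G^{(2)}\times_M\G$, taken over a vertex map and $t$. Locally, then, $\mu$ is a projection $O\times W\to O$, the coordinate $w$ is constant along leaves, and $\mu_!=\int_W(\cdot)\,\rho(w)\,dw$. Neither the coefficients of $B$ nor the pullback of $f$ depend on $w$. The first two identities follow by differentiating under the integral sign.

For the third, the two sides send $e\in C_c^\infty(\G^{(3)})$ to the functions of $\gamma$
\[
\iint e(\beta,\beta^{-1}\zeta,\zeta^{-1}\gamma)\,d\lambda^{t(\gamma)}(\beta)\,d\lambda^{t(\gamma)}(\zeta),
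\qquad
\iint e(\beta,\eta,\eta^{-1}\beta^{-1}\gamma)\,d\lambda^{s(\beta)}(\eta)\,d\lambda^{t(\gamma)}(\beta).
\]
They agree by Fubini's theorem and the substitution $\zeta=\beta\eta$.
\end{proof}

\section{Quantization of a pseudo \'etale groupoid}

In 3.1, we quantize the unit space. In 3.2, we pass to the groupoid algebra and prove Theorem~\ref{main}. In 3.3, we write out an example.

\subsection{Quantization of the unit space}

Let $\Tp(M)$ be the graded Lie algebra of multivector fields. Let $\Dp(M)$ be the differential graded Lie algebra (DGLA) of multidifferential operators, with the Gerstenhaber bracket and the Hochschild differential $b$. In both, an element with $k\ge0$ arguments has degree $k-1$, and the bracket with a vector field is the Lie derivative. Note that $b$ is $C^\infty(M)$-linear. Tensor products follow the Koszul sign rule.

A {\em Maurer--Cartan element} of a DGLA with differential $d$ is an element $\alpha$ of degree one with $d\alpha+\frac12[\alpha,\alpha]=0$. A series $A\in\hbar\Dp^1(M)[[\hbar]]$ is Maurer--Cartan exactly when $fg+A(f,g)$ is an associative product. An $L_\infty$-morphism $(U_k)$ sends a Maurer--Cartan element $\eta$ to the Maurer--Cartan element $\sum_{k\ge1}U_k(\eta,\dots,\eta)/k!$, when this sum converges formally.

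\begin{thm}[Kontsevich {\cite[\S\S6--7]{Ko}}]\label{K}
There is an $L_\infty$-morphism $U=(U_k)_{k\ge1}$ from $\Tp(\R^n)$ to $\Dp(\R^n)$, with $U_k$ of degree $1-k$, having the following properties.
\begin{enumerate}
\item[(a)] The coefficients of $U_k(\eta_1,\dots,\eta_k)$ are multilinear expressions, with constant coefficients, in finitely many derivatives of the $\eta_j$. Each $U_k$ is $GL(n,\R)$-equivariant.
\item[(b)] $U_1$ sends a vector field to itself, and a bivector $\pi$ to $(f,g)\mapsto\pi(df,dg)$.
\item[(c)] For $k\ge2$, $U_k$ vanishes if all its arguments are vector fields.
\item[(d)] For $k\ge2$, $U_k$ vanishes if one argument is a linear vector field.
\end{enumerate}
\end{thm}

The normalization in (b) is that of \cite{CFT}. By (a), $U$ is defined on open subsets of $\R^n$ and commutes with affine maps. Thus (d) holds for translates of linear vector fields, and by linearity for all affine vector fields.

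\begin{prop}\label{nat}
To every Poisson manifold $(M,\pi)$ with a linear connection $\nabla$ one can assign an associative product
\[
f\circ g=fg+i\hbar\,\pi(df,dg)+\sum_{k\ge2}\hbar^kA_k(f,g),
\]
with bidifferential $A_k$, so that the assignment commutes with pullback by local diffeomorphisms.
\end{prop}

The statement is known \cite{CFT,Do,ACG}. We prove it from Theorem \ref{K} in three steps:
\begin{enumerate}
\item a family of charts gives a Maurer--Cartan element;
\item all these elements come from a single one, defined over all of $M$;
\item a gauge transformation makes that element independent of the chart.
\end{enumerate}

\noindent{\bf Step 1.} A {\em family of charts} on an open set $V\subset M$ is a smooth map $u:P\times V\to\R^n$, with $P$ a manifold, such that each $u_p$ is a chart. Let $\delta$ be the exterior derivative along $P$ with $x\in V$ held fixed. Then $\Omega(P;\Dp(V))$ is a DGLA with differential $d=\delta+b$. Writing $\partial u$ for the differential of $u$ along $V$, put
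\[
\xi=(\partial u)^{-1}\delta u ,
\]
a one-form on $P$ with values in vector fields on $V$. By the chain rule, the exterior derivative along $P$ with $u_p(x)$ held fixed is $\delta-\ad\xi$. Its square is zero, so
\begin{equation}\label{flat}
\delta\xi=\tfrac12[\xi,\xi].
\end{equation}

Transport $U$ to $V$ by each chart $u_p$, extend it linearly over forms on $P$, and call the result $U^u$. By (a), it commutes with $\delta-\ad\xi$. It is therefore an $L_\infty$-morphism
\[
\bigl(\Omega(P;\Tp(V)),\ \delta-\ad\xi\bigr)\longrightarrow\bigl(\Omega(P;\Dp(V)),\ d-\ad\xi\bigr).
\]
By \eqref{flat} and $b\xi=0$, every $\alpha$ of degree one satisfies
\begin{equation}\label{shift}
(d-\ad\xi)(\xi+\alpha)+\tfrac12[\xi+\alpha,\xi+\alpha]=d\alpha+\tfrac12[\alpha,\alpha].
\end{equation}
The same identity holds for multivector fields, with $\delta$ in place of $d$. Since $\delta\pi=0$ and $[\pi,\pi]=0$, the element $\xi+i\hbar\pi$ is Maurer--Cartan in the source. By (b), its image is $\xi+\alpha(u)$, where
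\begin{equation}\label{alpha}
\alpha(u)=i\hbar\pi+\sum_{k\ge2}\frac1{k!}\,U^u_k(\xi+i\hbar\pi,\dots,\xi+i\hbar\pi).
\end{equation}
A term with $j$ copies of $\xi$ is an operator with $2-j$ arguments, so $j\le2$, and each power of $\hbar$ occurs in finitely many terms. By (c), $\alpha(u)$ is divisible by $\hbar$. By \eqref{shift},
\begin{equation}\label{MC}
d\alpha(u)+\tfrac12[\alpha(u),\alpha(u)]=0 .
\end{equation}

Suppose we compose each $u_p$ with an invertible affine map depending smoothly on $p$. Then $U^u$ is unchanged, and $\xi$ changes by vector fields that are affine in the chart $u_p$. By (d), {\em this does not change $\alpha(u)$}.

\medskip
\noindent{\bf Step 2.} For $x\in M$, let $Q_x$ be the affine space of infinite jets at $x$ of maps $v:(M,x)\to(T_xM,0)$ whose differential at $x$ is the identity. Given local coordinates on $M$, the components $z_I^l$ of the vectors $z_I=\partial_Iv(x)$, for multi-indices with $|I|\ge2$, are affine coordinates on $Q_x$.

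Let $L$ be the space of smooth fields that assign to each $x$ a polynomial differential form on $Q_x$ with values in multidifferential operators at $x$. Concretely, an element of $L$ is locally a multidifferential operator whose coefficients are polynomials in the even variables $z_I^l$ and the odd variables $\delta z_I^l$, depending smoothly on $x$. We grade $L$ by total degree and give it the differential $d=\delta+b$, where $\delta$ is the exterior derivative of $Q_x$. The elements that involve neither $z$ nor $\delta z$ form $\Dp(M)$.

A family of charts gives, for each $x\in V$, a map $P\to Q_x$. It sends $p$ to the jet of $(\partial u_p(x))^{-1}(u_p-u_p(x))$, so that
\begin{equation}\label{z}
z_I=(\partial u)^{-1}\partial_Iu .
\end{equation}
Pulling back $a\in L$ by these maps gives an element $a(u)\in\Omega(P;\Dp(V))$, and this operation commutes with $d$.

\begin{lem}\label{univ}
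There is a DGLA structure on $(L,d)$ with $[a,a'](u)=[a(u),a'(u)]$, for which $\Dp(M)$ is a sub-DGLA. The elements \eqref{alpha} are the pullbacks of a single Maurer--Cartan element $\alpha\in\hbar L^1[[\hbar]]$.
\end{lem}

\begin{proof}
First, an element of $L$ is determined by its pullbacks. Indeed,
\[
u_p(x)=x-x_0+\sum_{2\le|I|\le N}p_I\,(x-x_0)^I/I!
\]
is a family of charts for $x$ near $x_0$ and $p$ near any given value, and it has $z_I=p_I$ at $x_0$. Hence elements with prescribed pullbacks need only be constructed in local coordinates, and identities in $L$ can be checked on pullbacks.

Differentiating \eqref{z} gives
\[
\partial_jz_I=z_{Ij}-\sum_l z_{jl}\,z^l_I,
\]
and $\partial_j$ commutes with $\delta$. So polynomials in $z$ and $\delta z$ are closed under the $\partial_j$. The coefficients of a Gerstenhaber bracket are bilinear in the derivatives of the coefficients of its arguments. Thus $[a(u),a'(u)]$ is the pullback of an element $[a,a']\in L$ that does not depend on $u$. The DGLA axioms hold because they hold on pullbacks.

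By (a) and the chain rule, the coefficients of $\alpha(u)$ at each order in $\hbar$ are fixed polynomials in the derivatives of $\pi$, the entries of $(\partial u)^{-1}$, and the $\partial_Iu$ and $\delta\partial_Iu$ with $|I|\ge0$. To evaluate them at $x_0$, we may replace $u_p$ by $(\partial u_p(x_0))^{-1}(u_p-u_p(x_0))$, by the end of Step 1. At $x_0$, the new family has value $0$ and Jacobian $1$ for all $p$, and its higher derivatives are the $z_I$. So the coefficients are fixed polynomials in $z$, $\delta z$ and the derivatives of $\pi$. This defines $\alpha$, which is Maurer--Cartan by \eqref{MC}.
\end{proof}

\noindent{\bf Step 3.} The connection $\nabla$ gives each affine space $Q_x$ an origin, the jet of $\exp_x^{-1}$, which depends smoothly on $x$. Let $\sigma:L\to\Dp(M)$ be pullback to the origin; it kills forms of positive degree. Let $h$ be the radial homotopy of the Poincar\'e lemma. On forms homogeneous of weight $r>0$ under dilations about the origin, $h$ is $1/r$ times contraction with the Euler field, and $h=0$ on $\Dp(M)$. Cartan's formula gives $\delta h+h\delta=1-\sigma$. Since $b$ acts pointwise and only on the operator factor, it anticommutes with $h$. Hence
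\begin{equation}\label{hom}
dh+hd=1-\sigma .
\end{equation}

Let $a=\sum_{j\ge1}\hbar^ja_j$ be a Maurer--Cartan element of $L[[\hbar]]$ with $a_j\in\Dp(M)$ for $j<k$. Then
\[
da_k=-\tfrac12\sum_{0<j<k}[a_j,a_{k-j}]\in\Dp(M).
\]
So $h\,da_k=0$, and \eqref{hom} gives $a_k-d\,ha_k=\sigma a_k$. The element $\theta=\hbar^kha_k$ has degree zero, and the gauge transformation by $\exp\theta$ takes $a$ to the Maurer--Cartan element
\[
a+\sum_{j\ge0}\frac{(\ad\theta)^j}{(j+1)!}\bigl([\theta,a]-d\theta\bigr)=a-\hbar^k\,d\,ha_k+O(\hbar^{k+1}).
\]
This leaves $a_1,\dots,a_{k-1}$ unchanged and replaces $a_k$ by $\sigma a_k\in\Dp(M)$.

Start with $\alpha$ and do this for $k=1,2,\dots$. Each coefficient stabilizes, and the limit is a Maurer--Cartan element $A\in\hbar\Dp^1(M)[[\hbar]]$. Thus $f\circ g=fg+A(f,g)$ is associative. By \eqref{alpha}, the first coefficient $\alpha_1$ is $i\pi$ plus forms of positive degree, so $A_1=\sigma\alpha_1=i\pi$. Finally, $L$, $\alpha$ and $h$ were obtained from $(M,\pi,\nabla)$ without any choice, and they commute with diffeomorphisms and with restriction to open sets. The same is then true of $A$. This proves Proposition \ref{nat}. \qed

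\subsection{Quantization of a groupoid algebra}

\begin{proof}[Proof of Theorem \ref{main}]
By hypothesis or by Lemma \ref{conn}, $M$ has an invariant connection $\nabla$. Let $\circ$ be the product that Proposition \ref{nat} assigns to $(\pi,\nabla)$. On the leaves of $\F$, the local diffeomorphisms $s$ and $t$ pull $(\pi,\nabla)$ back to the same pair. Hence $\circ$ is invariant. It therefore defines an associative leafwise product on each $\G^{(k)}$, and pullback by any structure map is a homomorphism.

For $f\in C_c^\infty(\G^{(k)})[[\hbar]]$ and $g\in C_c^\infty(\G^{(l)})[[\hbar]]$, put $f\boxtimes g=({\rm pr}_1^*f)\circ({\rm pr}_2^*g)$. This operation is associative, since either bracketing of $f\boxtimes g\boxtimes e$ is the $\circ$-product of the three pullbacks. On $C_c^\infty(\G)[[\hbar]]$, define
\begin{equation}\label{star}
f\star g=m_!(f\boxtimes g).
\end{equation}
Lemma \ref{int}, applied at each order in $\hbar$, gives
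\[
(f\star g)\star e=m_!m'_!(f\boxtimes g\boxtimes e)=m_!m''_!(f\boxtimes g\boxtimes e)=f\star(g\star e).
\]
By \eqref{Pi}, $f\star g=f\diamond g+i\hbar\,\Pi(f,g)+O(\hbar^2)$.
\end{proof}

We did not need to know beforehand that $\Pi$ is a Poisson structure. This fact, proved separately in \cite[\S2.2]{Ta}, now follows.

\begin{cor}
Under the hypotheses of Theorem \ref{main}, $\Pi$ is a Poisson structure on $(C_c^\infty(\G),\diamond)$.
\end{cor}

\begin{proof}
Let $C_2$ be the coefficient of $\hbar^2$ in $\star$, and let $b$ now denote the Hochschild differential of $\diamond$. Associativity at orders one and two reads $b\Pi=0$ and $[\Pi,\Pi]=2\,bC_2$.
\end{proof}

\begin{rmk}
A reader who wants only the symplectic case, with an invariant symplectic connection, can avoid Theorem \ref{K} by using Fedosov's product \cite{Fe} for $\circ$ in \eqref{star}.
\end{rmk}

\subsection{Example: transformation groupoids}

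Let a Lie group $K$ act on $(M,\pi)$ by Poisson maps, either properly or preserving a connection. Regard $(x,k)\in M\times K$ as an arrow from $k^{-1}x$ to $x$, and let $\F$ be tangent to the sets $M\times\{k\}$. A left Haar measure on $K$ is a transversal Haar system. Writing $f_k=f(\cdot,k)$, formula \eqref{star} becomes
\[
(f\star g)_k=\int_K f_l\circ(l\cdot g_{l^{-1}k})\,dl .
\]
This is the crossed product of the star product algebra of $M$ by $K$, as in \cite[\S3.3]{Ta}.

\end{document}
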